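\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\poly}{\operatorname{poly}}
\title{\bfseries Oblique Dissection for Higher-Dimensional Partitions:\\[3pt]Time, Memory and Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Write $p_d(n)$ for the number of $d$-dimensional partitions of $n$. Bal recently showed that $p_d(0),\ldots,p_d(N)$ can be computed in $\exp(O_d(N^{(d-1)/(d+1)}))$ operations, using tables of comparable size and with no control on the dependence on $d$. We give a deterministic algorithm that uses $\exp(Cd^{-1/2}N^{(d-1)/(d+1)})$ bit operations and only polynomial memory. Here $C$ is absolute, and the bound holds whenever $d\ge3$ and $N\ge(d+1)^{13(d+1)}$. The algorithm also counts the partitions lying between a given floor and a given ceiling. For that problem we prove that the exponent $(d-1)/(d+1)$ is optimal under the Counting Satisfiability Hypothesis, and we prove an unconditional matching lower bound for subtraction-free computation. We also answer a question of Bal by removing the logarithm from the bound for row conditioning.
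\end{abstract}

\section{Introduction}\label{sec:intro}
A $d$-dimensional partition of weight $n$ is an order ideal with $n$ cells in $\NN^{d+1}$. The number $p_d(n)$ of these has a product generating function for $d\le2$, and none is known for larger $d$. For fixed $d$,
\begin{equation}\label{eq:growth}
\log p_d(n)=\Theta_d\bigl(n^{d/(d+1)}\bigr)
\end{equation}
\cite{BPA,Yel,Oga}. Listing the partitions is therefore expensive, and one asks how much cheaper it is to count them.

Exact tables go back to Atkin, Bratley, Macdonald and McKay \cite{ABMM} and Knuth \cite{Knuth}, and were extended in \cite{MR,BGP}. The best proved complexity bound is due to Bal \cite{Bal}. For fixed $d\ge3$, his Algorithm~D computes $p_d(0),\ldots,p_d(N)$ in $\exp(O_d(N^{(d-1)/(d+1)}))$ arithmetic operations. His Algorithm~R, which conditions on rows only, has an extra factor $\log N$ in the exponent. That paper gives no bound uniform in $d$, does not optimise memory, and asks whether a row-only algorithm can do without the logarithm. The recently announced subexponential algorithms for counting satisfying assignments \cite{OpenAI,Claude} do not improve these bounds when applied directly. They save less than a factor $\log n$ in the exponent for $n$ variables, whereas by \eqref{eq:growth} an encoding of the partitions needs $\Omega_d(N^{d/(d+1)})$ variables.

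Our method has two steps. First we fix the partition on a very sparse set of cells, which confines it below a known ceiling of weight at most $eN$. Then we cut that ceiling recursively. The main cuts are \emph{oblique}: they follow hyperplanes $\pm x_1\pm\cdots\pm x_k=\text{const}$ and Euclidean spheres in half of the coordinates, and are chosen to suit the ceiling. We prove the following.

\begin{theorem}[Oblique dissection]\label{thm:main}
There are an absolute constant $C$ and a deterministic algorithm which, given $d\ge3$ and $N\ge(d+1)^{13(d+1)}$, computes $p_d(0),\ldots,p_d(N)$ using at most
\[
\exp\!\left(\frac{C}{\sqrt d}\,N^{\frac{d-1}{d+1}}\right)\ \text{bit operations}
\qquad\text{and}\qquad N^{C}\ \text{bits of memory}.
\]
Within the same bounds, given ideals $\phi\subseteq\Lambda\subset\NN^{d+1}$ with $|\Lambda|\le N$, one can count the ideals $I$ of each weight with $\phi\subseteq I\subseteq\Lambda$.
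\end{theorem}

For every fixed $d$ this gives Bal's time bound with polynomial memory. It also improves the time itself once $d$ is large. With the depth chosen in \cite{Bal}, Algorithm~D takes at least $2^{N^{(d-1)/(d+1)}}$ steps for every fixed $d$ and large $N$, and stores as many states (Remark~\ref{rem:compare}). Our bound is that number raised to the power $O(d^{-1/2})$.

One would most like to lower the exponent $(d-1)/(d+1)$. We do not achieve this, and our second theorem shows what stands in the way. The \emph{Counting Satisfiability Hypothesis} (\#SH) says that for no $\epsilon>0$ can the satisfying assignments of a CNF formula of length $s$ be counted in time $O(2^{s^{1-\epsilon}})$. It is implied by the Satisfiability Hypothesis of Stearns and Hunt \cite{SH}. Unlike the Exponential Time Hypothesis, it is consistent with \cite{OpenAI,Claude}; see \cite{MIT}.

\begin{theorem}[Optimality of the exponent]\label{thm:lower}
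Fix $d\ge3$.
\begin{enumerate}
\item[(a)] Assume \textup{\#SH} and let $\epsilon>0$. No algorithm counts the ideals of each weight between given ideals $\phi\subseteq\Lambda\subset\NN^{d+1}$ in time $\exp\bigl(O(|\Lambda|^{\frac{d-1}{d+1}-\epsilon})\bigr)$.
\item[(b)] Let $\Lambda$ be a cube with $N$ cells. The least size of an arithmetic circuit with binary gates $+,\times$ and nonnegative constants that computes $\sum_{I\subseteq\Lambda}\prod_{x\in I}z_x$, the sum being over ideals, is $\exp\bigl(\Theta_d(N^{\frac{d-1}{d+1}})\bigr)$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

Several of our tools have a long history. Divide and conquer along separators is due to Lipton and Tarjan \cite{LT}, and Zbarsky \cite{Zba} used sparse cuts to enumerate self-avoiding walks. Separators for weighted geometric graphs were developed by Miller, Teng, Thurston and Vavasis \cite{MTTV}. We choose a sphere around a smallest heavy ball, as in \cite{HQ,dB}. The gain from an oblique cut is the one seen in Harper's vertex-isoperimetric theorem for the hypercube \cite{Harper}. Fixing a small fingerprint to obtain a ceiling is in the spirit of the container method \cite{KW}. The sources for the lower bounds are given in Section~\ref{sec:lower}.

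Section~\ref{sec:ideals} introduces dissections and answers the question on row conditioning. Section~\ref{sec:example} motivates oblique cuts, and Section~\ref{sec:ceiling} constructs the ceilings. Section~\ref{sec:alg} gives the algorithm and Section~\ref{sec:complexity} bounds its cost. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:discussion} records what remains open.

\section{Ideals, entropy and dissections}\label{sec:ideals}
We write $\NN=\{0,1,\ldots\}$ and $[M]=\{0,\ldots,M-1\}$, and put
\[
D=d+1\ge4,\qquad \theta=\frac{d-1}{d+1}=1-\frac2D\ge\frac12 .
\]
Implied constants and degrees of polynomials are absolute unless a subscript says otherwise. Two lattice points are \emph{adjacent} if they differ by a unit vector $\pm e_i$. An \emph{ideal} is a finite down-closed subset of $\NN^a$. The intersection of an ideal with a box is a translate of an ideal.

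\begin{definition}[Floors, ceilings and entropy]
For ideals $\phi\subseteq\Lambda$, called the \emph{floor} and the \emph{ceiling}, let
\[
Z(\phi,\Lambda;q)=\sum_{\phi\subseteq I\subseteq\Lambda}q^{|I|},
\]
where $I$ ranges over ideals. The \emph{entropy} $h(X)$ of a finite set $X\subset\NN^a$ is the base-2 logarithm of the number of down-sets of $X$ in the induced order.
\end{definition}

A down-set of $X\cup Y$ is determined by its restrictions to $X$ and $Y$, so
\begin{equation}\label{eq:subadd}
h(X\cup Y)\le h(X)+h(Y).
\end{equation}
We need an entropy bound whose constant does not depend on the dimension. Oganesyan \cite{Oga} proved such a bound for $\log p_d(n)$ when $n$ is large in terms of $d$. Inside a known ceiling no such restriction is needed.

\begin{lemma}[Entropy of an ideal]\label{lem:entropy}
If $a\ge2$ and $J\subset\NN^a$ is an ideal with $m$ cells, then $h(J)\le22\,m^{1-1/a}$.
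\end{lemma}
\begin{proof}
We use induction on $m$. Put $\ell=m^{1/a}$. If $\ell\le2e$, the trivial bound $h(J)\le m$ suffices, so assume $\ell>2e$.

Let $X$ be a uniformly random cell of $J$. An $\NN$-valued variable of mean $\nu$ has Shannon entropy at most $\ln(e(\nu+1))$. By subadditivity of Shannon entropy, $m\le\prod_i e(\mathbb EX_i+1)$, so $\mathbb EX_i+1\ge\ell/e$ for some $i$. Let $s_0\ge s_1\ge\cdots$ be the sizes of the slices $x_i=0,1,\ldots$ of $J$, and put $t_r=s_r+s_{r+1}+\cdots$. Then $\sum_rt_r=(\mathbb EX_i+1)\sum_rs_r$. Hence there is $K$ with $s_K>0$ and $t_K\ge(\ell/e)s_K$.

Delete the slices $K+1,K+3,\ldots$. What remains is order-isomorphic to an ideal $J'$, whose size $m'$ satisfies
\[
m-m'\ge\frac{t_K-s_K}2\ge\frac{\ell s_K}{4e}>0 .
\]
Let $I_0\supseteq I_1\supseteq\cdots$ be the slices of a down-set of $J$. Each deleted slice $I_{K+2j+1}$ lies between $I_{K+2j+2}$ and $I_{K+2j}$. The sum $\sum_{j\ge0}(|I_{K+2j}|-|I_{K+2j+2}|)$ telescopes to $|I_K|\le s_K$. Given the retained slices, there are thus at most $2^{s_K}$ choices for the deleted ones, and $h(J)\le h(J')+s_K$. By concavity,
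\[
m^{1-1/a}-(m')^{1-1/a}\ge\Bigl(1-\frac1a\Bigr)\frac{m-m'}{\ell}\ge\frac{s_K}{8e}.
\]
Since $8e<22$, the induction closes.
\end{proof}

\begin{definition}[Dissection]
A \emph{dissection} of a nonempty finite set $X\subset\NN^D$ consists of
\begin{itemize}
\item a \emph{cut} $S\subseteq X$;
\item a partition of $X\setminus S$ into nonempty proper subsets of $X$, called \emph{pieces}, with no adjacency between different pieces;
\item a dissection of each piece.
\end{itemize}
The cuts form a rooted tree. The \emph{cost} of the dissection is the maximum, over branches of this tree, of the sum of the entropies of the cuts on the branch.
\end{definition}

A node with an empty cut has at least two children, so the tree has at most $2|X|$ nodes.

\begin{proposition}[Counting along a dissection]\label{prop:count}
Given ideals $\phi\subseteq\Lambda\subset\NN^D$ and a dissection of $\Lambda$ of cost $H$, one can compute $Z(\phi,\Lambda;q)$ in time $2^H\poly(|\Lambda|,D)$ and space $\poly(|\Lambda|,D)$.
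\end{proposition}
\begin{proof}
A subset $I\subseteq\Lambda$ is an ideal exactly when
\begin{equation}\label{eq:edge}
x+e_i\in I\ \Longrightarrow\ x\in I
\end{equation}
for all adjacent pairs in $\Lambda$. We call each node of the tree with the values of $I$ already fixed on the cuts above it. A node with cut $S$ runs through the down-sets $T$ of $S$. It keeps those which contain $\phi\cap S$ and for which $I\cap S=T$ satisfies \eqref{eq:edge} with the cells already fixed. For each of these it calls its children and multiplies their answers by $q^{|T|}$. It returns the sum of these products.

Two adjacent cells lie in cuts on a common branch, so every instance of \eqref{eq:edge} is enforced. Conversely, an ideal meets each cut in a down-set. The root therefore returns $Z(\phi,\Lambda;q)$.

The down-sets of $S$ can be listed with polynomial delay and space by backtracking along a linear extension, since every valid partial choice can be completed by omitting all later cells. Over the whole computation, each of the at most $2|\Lambda|$ nodes examines at most $2^H$ down-sets. Only the current branch is stored. The polynomials involved have degree at most $|\Lambda|$ and coefficients at most $2^{|\Lambda|}$.
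\end{proof}

\subsection{The row prototype: one cut in each direction}
The exponent $\theta$ is already reached with coordinate slices and containment alone, without the diagonal interlacing of \cite{Bal}. This answers the question in \cite[Section~8]{Bal}.

\begin{proposition}[Row conditioning without the logarithm]\label{prop:rows}
For fixed $d\ge3$, conditioning on $d+1$ coordinate slices and transferring between consecutive slices computes $p_d(0),\ldots,p_d(N)$ in $\exp(O_d(N^\theta))$ operations.
\end{proposition}
\begin{proof}
Let $K=\lceil N^{1/D}\rceil$, and let $\mathcal S$ be the set of ideals of $\NN^d$ with at most $K^d$ cells. By \eqref{eq:growth}, $|\mathcal S|=\exp(O_d(N^\theta))$. Let $I\subset[N]^D$ be an ideal with at most $N$ cells. Any slice $x_i=r$ of $I$ with $r\ge K$ has at most $N/K\le K^d$ cells.

Sum over the at most $|\mathcal S|^D$ consistent choices of the slices $x_i=K$, $1\le i\le D$. The remaining cells form $2^D$ mutually nonadjacent boxes, whose generating functions multiply. In the box $[K]^D$, every slice of $I$ belongs to $\mathcal S$. Any other box satisfies $x_i>K$ for some $i$, and there the slices of $I$ in direction $i$ are translates of members of $\mathcal S$. Each box is thus handled by at most $N$ transfer steps on the state set $\mathcal S$. A step tests containment of consecutive slices and tests \eqref{eq:edge} against the fixed slices. Every configuration counted is an ideal, and every ideal of weight at most $N$ is counted once.
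\end{proof}

\section{Why an oblique cut helps: the cube}\label{sec:example}
This section is motivation only. A coordinate slice of $[L]^k$ contains a fraction $1/L$ of the points. The level set $x_1+\cdots+x_k=c$ also separates the cube, because the sum changes by one along every edge. But the sum is spread over about $L\sqrt k$ values, so even its middle level contains only a fraction of order $1/(L\sqrt k)$.

Now let $D=2k$ and $N=L^D$, and regard $[L]^D$ as a base $[L]^k$ with a fibre $[L]^k$ over each point. By Lemma~\ref{lem:entropy}, each fibre has entropy $O(L^{k-1})$. The fibres over the middle level therefore form a cut of entropy
\[
O\bigl(L^{k-1}k^{-1/2}\cdot L^{k-1}\bigr)=O\bigl(D^{-1/2}N^\theta\bigr).
\]
A general partition may be thin in some directions, or concentrated near any hyperplane chosen in advance. We therefore learn its approximate shape first and choose the cuts afterwards.

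\section{Reduction to known ceilings}\label{sec:ceiling}
Define integers $g_0=0$ and $g_{r+1}=\lfloor(1+1/D)(g_r+1)\rfloor$. Then
\begin{equation}\label{eq:grid}
g_r+1\le g_{r+1}\le(1+1/D)(g_r+1),\qquad g_r+1\ge(1+1/D)^r .
\end{equation}
Let $\Gamma=\{g_0,g_1,\ldots\}^D$, and let $\rho:\NN^D\to\Gamma$ round each coordinate down to the nearest $g_r$. Put
\[
U=\Bigl\{x\in\Gamma:\ \prod_i(x_i+1)\le N\Bigr\}.
\]
For a down-set $F$ of $U$, let $\phi_F$ be the ideal generated by $F$ and let $\Lambda_F=\rho^{-1}(F)$. Since $U$ is down-closed in $\Gamma$ and $\rho$ is monotone, $\Lambda_F$ is an ideal containing $\phi_F$. Call $F$ \emph{admissible} if $|\phi_F|\le N$.

\begin{lemma}[Few ceilings suffice]\label{lem:ceil}
We have
\begin{equation}\label{eq:sum}
\sum_{n\le N}p_d(n)q^n\equiv\sum_{F\text{ admissible}}Z(\phi_F,\Lambda_F;q)\pmod{q^{N+1}},
\end{equation}
and $|\Lambda_F|\le eN$ for every admissible $F$. If $N\ge D^{13D}$, then $|U|\le N^{1/2}/D$.
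\end{lemma}
\begin{proof}
An ideal $I$ satisfies $I\cap\Gamma=F$ if and only if $\phi_F\subseteq I\subseteq\Lambda_F$. Indeed, $x\in I$ implies $\rho(x)\in I\cap\Gamma$, and $\rho$ fixes $\Gamma$. If $|I|\le N$, then $I\cap\Gamma$ is contained in $U$ and is admissible. This proves \eqref{eq:sum}.

Replace each cell $x$ by the unit cube $x+[0,1)^D$. If $x\in\Lambda_F$, then $\rho(x)\in\phi_F$, and \eqref{eq:grid} gives $x_i+1\le(1+1/D)(\rho(x)_i+1)$ for all $i$. The solid $\Lambda_F$ therefore lies in the solid $\phi_F$ dilated by $1+1/D$. Comparing volumes gives $|\Lambda_F|\le e|\phi_F|$.

Finally, $(1+1/D)^{-1/4}\le1-1/(4D+4)$. Hence, by \eqref{eq:grid},
\[
|U|\le\sum_{x\in\Gamma}\Bigl(\frac N{\prod_i(x_i+1)}\Bigr)^{1/4}
\le N^{1/4}(4D+4)^D\le N^{1/4}D^{3D}.
\]
If $N\ge D^{13D}$, then $N^{1/4}\ge D^{3D+1}$, and the last assertion follows.
\end{proof}

\section{Algorithm O: oblique dissection}\label{sec:alg}
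\subsection{Coordinate cuts far from the origin}
Coordinate slices are cheap when they are far out. We use them only to bound the side lengths of the pieces.

\begin{lemma}[Reduction to cubes]\label{lem:axis}
Let $\Lambda\subset\NN^D$ be an ideal with at most $n$ cells, and let $M\ge1$ be an integer. In polynomial time one can construct the first stages of a dissection of $\Lambda$ such that every remaining piece is a translate of an ideal contained in $[M]^D$, and the entropies of the cuts on any branch sum to at most
\[
66\,D\,(n/M)^{1-1/(D-1)}.
\]
\end{lemma}
\begin{proof}
We treat the directions one after another. Every piece will be the intersection of $\Lambda$ with a box, and hence a translate of an ideal.

Suppose a piece with $m$ cells has more than $M$ nonempty slices in the current direction, with sizes $s_0\ge s_1\ge\cdots$. Cut it at slice $K$, where $K$ is the least index with $K\ge M$ and $\sum_{r>K}s_r\le m/2$. Then $s_K\le m/M$, so Lemma~\ref{lem:entropy} bounds the entropy of the cut by $22(m/M)^\beta$, where $\beta=1-1/(D-1)\ge2/3$.

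The upper piece has at most $m/2$ cells. If $K=M$, the lower piece has $M$ slices and needs no further cut in this direction. If $K>M$, minimality of $K$ shows that the lower piece has fewer than $m/2$ cells. One direction thus contributes at most $22(n/M)^\beta\sum_{j\ge0}2^{-2j/3}\le66(n/M)^\beta$ to any branch.
\end{proof}

\subsection{An oblique cut of a weighted grid}
\begin{lemma}[Oblique cut]\label{lem:oblique}
Let $k\ge2$, and let the points $v$ of a nonempty set $V\subseteq[M]^k$ carry positive integer masses $\mu(v)$ with total $m$. Put $w(v)=\lceil\mu(v)^{1-1/k}\rceil$. In time $\poly(m,M,2^k)$ one can find $S\subseteq V$ such that every connected component of $V\setminus S$ has mass at most $\frac{24}{25}m$, and
\[
\sum_{v\in S}w(v)\le
\begin{cases}
64\,k^{-1/2}\,m^{1-1/k}&\text{if }m\ge2\cdot7^k\max_v\mu(v),\\
64\,m^{1-1/k}&\text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
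Let $B(c,r)$ be the set of points of $V$ at Euclidean distance at most $r$ from $c$. The unit cubes centred at these points lie in a ball of radius $r+\sqrt k/2$. The unit ball has volume at most $(2\pi e/k)^{k/2}$, and $\sqrt{2\pi e}<4.2$. Also $w(v)\le2\mu(v)^{1-1/k}$. With H\"older's inequality, these facts give
\begin{equation}\label{eq:ball}
|B(c,r)|^{1/k}\le4.2\Bigl(\frac r{\sqrt k}+\frac12\Bigr),\qquad
w(B(c,r))\le2\,|B(c,r)|^{1/k}m^{1-1/k}.
\end{equation}
Let $R$ be the least nonnegative integer for which some $c\in V$ has $\mu(B(c,R))>m/2$, and fix such a $c$.

Suppose first that $R<\sqrt k$, and take $S=B(c,R)$. By \eqref{eq:ball}, $|S|\le7^k$ and $w(S)\le14m^{1-1/k}$. Moreover $m<2\cdot7^k\max\mu$, and $V\setminus S$ has mass less than $m/2$. This settles the case.

Now suppose that $R\ge\sqrt k$, and put $B=B(c,2R)$. By \eqref{eq:ball},
\[
w(B)\le21\,R\,k^{-1/2}m^{1-1/k}.
\]
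We make three choices.

\emph{The shell.} The $R$ sets $B(c,r)\setminus B(c,r-1)$, $R<r\le2R$, are disjoint subsets of $B$. One of them, $S_1$, has $w(S_1)\le w(B)/R$. No edge joins the inside of this shell to its outside, and the outside has mass less than $m/2$.

\emph{The direction.} Let $X,Y$ be independent points with law $\mu/m$. By minimality of $R$, we have $\|X-Y\|>R-1$ with probability at least $1/2$. For $z\ne0$ and uniformly random $u\in\{\pm1\}^k$, we have $\mathbb E\langle u,z\rangle^2=\|z\|^2$ and $\mathbb E\langle u,z\rangle^4\le3\|z\|^4$. The Paley--Zygmund inequality gives $|\langle u,z\rangle|>\|z\|/2$ with probability at least $3/16$. An integer exceeding $(R-1)/2$ is at least $p=\lceil R/2\rceil$. Hence some fixed $u$ satisfies
\begin{equation}\label{eq:spread}
\Pr\bigl(|\langle u,X-Y\rangle|\ge p\bigr)\ge\frac3{32}.
\end{equation}

\emph{The offset.} For some residue $s$, the set $S_2=\{v\in B:\langle u,v\rangle\equiv s\pmod p\}$ has $w(S_2)\le w(B)/p\le2w(B)/R$.

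Take $S=S_1\cup S_2$. Then $w(S)\le3w(B)/R\le63\,k^{-1/2}m^{1-1/k}$. Consider a component of $V\setminus S$ inside the shell, with mass $\alpha m$. On this component the function $\langle u,\cdot\rangle$ changes by $\pm1$ along edges and avoids the residue $s$. Any two of its values there differ by less than $p$. By \eqref{eq:spread}, $\alpha^2\le29/32$, so $\alpha<24/25$.

Each of $R$, $c$, $r$, $u$ and $s$ can be found by exhaustive search within the stated time.
\end{proof}

\subsection{The complete procedure}
Given $d$ and $N$, put
\begin{equation}\label{eq:param}
n=3N,\qquad M=\lceil D^3n^{1/D}\rceil,\qquad k=\lfloor D/2\rfloor .
\end{equation}
For a set $X\subseteq[M]^D$ and $v\in[M]^k$, the \emph{fibre} $X_v$ consists of the cells of $X$ whose first $k$ coordinates are $v$.

\medskip\noindent\textbf{Algorithm O.} For each nonempty admissible $F\subseteq U$ in turn, do the following.
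\begin{enumerate}
\item Form $\phi_F$ and $\Lambda_F$, and apply Lemma~\ref{lem:axis} to $\Lambda_F$.
\item Translate each remaining piece to an ideal $X\subseteq[M]^D$. Let $V$ be the set of $v$ with $X_v\ne\varnothing$, and put $\mu(v)=|X_v|$. Apply Lemma~\ref{lem:oblique}, and take the union of the fibres over $S$ as the next cut. The new pieces are the unions of the fibres over the components of $V\setminus S$. Repeat on each component until nothing remains.
\item Compute $Z(\phi_F,\Lambda_F;q)$ by Proposition~\ref{prop:count} and add it to a running total. Erase the dissection.
\end{enumerate}
Add $1$ for $F=\varnothing$, and output the coefficients of the total through degree $N$.

\begin{proposition}[Exactness of Algorithm O]\label{prop:exact}
Algorithm O terminates and outputs $p_d(0),\ldots,p_d(N)$.
\end{proposition}
\begin{proof}
Adjacent cells lie in the same fibre or over adjacent points of $V$, and the mass decreases at each application of Lemma~\ref{lem:oblique}. Steps 1 and 2 therefore produce a dissection. The claim follows from Proposition~\ref{prop:count} and \eqref{eq:sum}.
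\end{proof}

\section{Uniform bounds on time and memory}\label{sec:complexity}
\begin{proposition}[Cost of the dissection]\label{prop:cost}
Let $n\ge D^{13D}$, let $M$ and $k$ be as in \eqref{eq:param}, and let $\Lambda\subset\NN^D$ be a nonempty ideal with at most $n$ cells. Steps 1 and 2 construct a dissection of $\Lambda$ of cost $O(D^{-1/2}n^\theta)$ in time $\poly(n)$.
\end{proposition}
\begin{proof}
Put $L=n^{1/D}\ge D^{13}$, so that $D^3L\le M\le D^4L$. The time bound holds because $D$, $M$ and $2^k$ are at most $n$.

\emph{Coordinate cuts.} We have $(1-1/D)(1-1/(D-1))=\theta$ and $1-1/(D-1)\ge2/3$. By Lemma~\ref{lem:axis}, step~1 contributes at most $66D^{-1}n^\theta$ to any branch.

\emph{Entropy of a fibre.} If $D=2k$, a fibre is an ideal of $\NN^k$. If $D=2k+1$, it is a union of at most $M$ slices, each an ideal of $\NN^k$. By Lemma~\ref{lem:entropy}, \eqref{eq:subadd} and concavity,
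\[
h(X_v)\le22\,\gamma\,w(v),\qquad
\gamma=\begin{cases}1&\text{if }D=2k,\\ M^{1/k}&\text{if }D=2k+1.\end{cases}
\]
The cut over $S$ thus has entropy at most $22\gamma\,w(S)$. In both cases
\begin{equation}\label{eq:gamma}
\gamma\,n^{1-1/k}\le25\,n^\theta .
\end{equation}
For even $D$ this holds because $1-1/k=\theta$. For odd $D$, use $1-\frac1k+\frac1{Dk}=\theta$ and $D^{4/k}\le25$.

\emph{Oblique cuts.} Every fibre has mass at most $M^{D-k}$. The first bound of Lemma~\ref{lem:oblique} therefore applies to all components of mass at least $m_0=2\cdot7^kM^{D-k}$. Since $D-k\le3k/2$,
\[
m_0\le2\bigl(7D^6/L\bigr)^kn\le n/k .
\]
Along a branch the mass falls by a factor of at most $24/25$ at each step, and $\sum_{j\ge0}(24/25)^{j/2}<50$. As $1-1/k\ge1/2$, the values $w(S)$ on the branch sum to at most
\[
3200\,k^{-1/2}n^{1-1/k}+3200\,m_0^{1-1/k}\le6400\,k^{-1/2}n^{1-1/k}.
\]
Multiplying by $22\gamma$, and using \eqref{eq:gamma} and $k\ge2D/5$, we find that step~2 contributes $O(D^{-1/2}n^\theta)$.
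\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Exactness is Proposition~\ref{prop:exact}. The set $U$ can be generated, and a subset of it tested for admissibility, in time $\poly(N)$. By Lemma~\ref{lem:ceil} there are at most $2^{N^{1/2}/D}$ subsets to try, and each admissible one has $|\Lambda_F|\le n$. By Propositions~\ref{prop:cost} and~\ref{prop:count}, the total time is at most
\[
2^{N^{1/2}/D}\cdot2^{O(D^{-1/2}N^\theta)}\cdot\poly(N).
\]
Since $\theta\ge1/2$ and $D^{-1/2}N^\theta\ge N^{1/4}$, this is $\exp(O(d^{-1/2}N^\theta))$. The sets $F$ are handled one at a time, each in space $\poly(N)$. For a given floor and ceiling, apply Propositions~\ref{prop:cost} and~\ref{prop:count} once.
\end{proof}

\begin{remark}[Comparison with Algorithm D]\label{rem:compare}
Fix $d$. The outer loop of Algorithm~D in \cite{Bal} visits every ideal of $\NN^d$ with at most $m=N/K$ cells and memoises a chain series for it. The depth used there is $K=\lceil N^{1/(d+1)}\rceil$. The largest simplex $\{x_1+\cdots+x_d\le R\}$ with at most $m$ cells has $(1+o(1))\,d\,(d!)^{-1/d}m^{1-1/d}$ maximal cells. This exceeds $N^\theta$ for large $N$, and any subset of these cells may be deleted. The loop therefore has at least $2^{N^\theta}$ iterations.
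\end{remark}

\section{Lower bounds for the exponent}\label{sec:lower}
\subsection{Two levels of the orthant}
Fix a large integer $R$. For $v\in\NN^d$ with coordinate sum $|v|\le R$, define the cells
\[
v^-=(v,R-|v|),\qquad v^+=(v,R+1-|v|)
\]
of $\NN^D$. The only comparabilities between such cells are $v^-<v^+$ and $v^-<(v+e_i)^+$ for $i\le d$, and these are exactly the adjacent pairs. We regard a set $Q=Q^-\cup Q^+$ of such cells as a bipartite graph, of maximum degree at most $D$.

Let $\Lambda_Q$ be the ideal generated by $Q$, and put $\phi_Q=\Lambda_Q\setminus Q$. No cell lies strictly between two cells of $Q$, so $\phi_Q$ is an ideal. The map
\begin{equation}\label{eq:bij}
I\longmapsto(Q^+\cap I)\cup(Q^-\setminus I)
\end{equation}
is a bijection from the ideals between $\phi_Q$ and $\Lambda_Q$ to the independent sets of $Q$. For a graph $G$, let $\chi(G)=\sum_T(-1)^{|T|}$, summed over its independent sets. Then
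\begin{equation}\label{eq:chi}
Z(\phi_Q,\Lambda_Q;-1)=(-1)^{|\phi_Q|+|Q^-|}\chi(Q).
\end{equation}

\subsection{Arbitrary algorithms}
The use of $\chi$ to count satisfying assignments follows Roune and S\'aenz-de-Cabez\'on \cite{RS}. The edge-subdivision case of the next lemma is well known from the topology of independence complexes \cite{Csorba}.

\begin{lemma}[Splitting a vertex]\label{lem:split}
Replace a vertex $v$ of $G$ by a path $v_1abv_2$, and join each former neighbour of $v$ to exactly one of $v_1,v_2$. This multiplies $\chi$ by $-1$. In particular, so does inserting three vertices into an edge.
\end{lemma}
\begin{proof}
Fix an independent set of $G-v$. Let $\alpha_i=1$ if it contains none of the neighbours given to $v_i$, and $\alpha_i=0$ otherwise. Summing over $v$ gives the factor $1-\alpha_1\alpha_2$. In the new graph, summing over $a$ and $b$ gives $-1$, $0$ or $1$ according as none, one or both of $v_1,v_2$ are chosen. The new factor is therefore $-1+\alpha_1\alpha_2$. For the last statement, give a single neighbour to $v_2$.
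\end{proof}

We use the following consequence of the Cube Wiring Theorem of de Berg, Bodlaender, Kisfaludi-Bak, Marx and van der Zanden \cite{dB}. \emph{For fixed $d\ge3$, every connected graph with $s$ edges is a minor of the grid $[r]^d$ with $r=O_d(s^{1/(d-1)})$, and the minor can be constructed in polynomial time.}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $\Phi$ be a CNF formula with $\nu$ variables and no empty clause. Let $s$ be its length, counting variables, clauses and occurrences of literals.

\emph{From a formula to a graph.} For each variable take a triangle consisting of its two literals and an auxiliary vertex. For each clause take an auxiliary vertex joined to the literals of that clause. The auxiliary vertices are pairwise nonadjacent. Summing over one of them gives $1$ if one of its neighbours is chosen, and $0$ otherwise. Hence this graph has $\chi=(-1)^\nu\#\Phi$, where $\#\Phi$ is the number of satisfying assignments.

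Applying Lemma~\ref{lem:split} $O(s)$ times reduces the maximum degree to $3$ and changes $\chi$ by a known sign. As $\chi$ is multiplicative over components, it suffices to compute $\chi(G)$ for a connected graph $G$ with $O(s)$ edges, at least one edge, and maximum degree at most $3$.

\emph{From a graph to two levels.} Since $G$ has maximum degree at most $3$, a minor model of $G$ in $[r]^d$ yields a subdivision of $G$ as a subgraph. Dilating by $20$ gives an \emph{induced} subgraph $G'$ of $\NN^d$ that is a subdivision of $G$.

Take $R=20dr$, and lift $G'$ to a set $Q$ as follows. For $v\in G'$, include $v^-$ if some $v+e_i$ lies in $G'$, and include $v^+$ if some $v-e_i$ lies in $G'$. Each edge of $G'$ lifts to exactly one edge of $Q$. The only other edges of $Q$ are the edges $v^-v^+$ with both ends present. Since all degrees in $G'$ are at most $3$, the graph $Q$ is again a subdivision of $G$.

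\emph{Adjusting the lengths.} For each edge of $G$, choose one dilated grid edge on its path, with direction $e_i$ and midpoint $c$. Choose $j\ne i$ and $t\in\{1,2,3\}$. Delete $c$, and join $c-e_i$ to $c+e_i$ by $t$ steps $+e_j$, two steps $+e_i$ and $t$ steps $-e_j$. This detour stays within $\ell_1$-distance $4$ of $c$, so $G'$ remains an induced subdivision.

The detour increases the number of vertices of $G'$ by $2t$. Before the change, every interior vertex of the dilated edge had two lifts. Afterwards $c+e_i+te_j$ and $c+e_i$ have one lift each, and all the others have two. The lifted path therefore gains $4t-2\in\{2,6,10\}$ vertices, and these numbers cover all residues modulo $3$. We choose each $t$ so that the number of vertices inserted into each edge of $G$ is a multiple of $3$. By Lemma~\ref{lem:split}, $\chi(Q)=\pm\chi(G)$ with a known sign.

\emph{Size.} All coordinates of $Q$ are $O_d(r)$, so $|\Lambda_Q|=O_d(r^{d+1})=O_d(s^{1/\theta})$. We may assume $\epsilon<\theta$. By \eqref{eq:chi}, an algorithm as in the statement would compute $\#\Phi$ in time $\exp(O_d(s^{1-\epsilon/\theta}))$, contrary to \#SH.
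\end{proof}

\subsection{Subtraction-free algorithms}
The argument below is the usual rectangle method for monotone circuits; compare \cite{RY,BCMS}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
The recursion of Proposition~\ref{prop:count} uses only additions and multiplications. It remains valid with $\prod_{x\in T}z_x$ in place of $q^{|T|}$. Together with Proposition~\ref{prop:cost}, this gives the upper bound.

For the lower bound, let $\Lambda=[\ell]^D$ with $\ell$ large. Put $r=\lfloor\ell/d\rfloor$, $R=d(r-1)$ and $Q=\{v^\pm:v\in[r]^d\}$, so that $Q\subset\Lambda$. Let $\mathcal I$ be the set of ideals between $\phi_Q$ and $\Lambda_Q$. The poset $Q$ is self-dual, so at least half of the ideals in $\mathcal I$ contain at least half of $Q$.

\emph{Covering by gates.} Delete the gates that compute zero. A parse tree of the circuit selects one input at each sum gate and both inputs at each product gate. For a gate $g$, let $A_g$ be the set of cells whose variables occur in its polynomial. A \emph{cofactor} of $g$ is the monomial left when a subtree rooted at $g$ is removed from a parse tree. Since nothing cancels, the product of any monomial of $g$ with any cofactor is a monomial of the output. We say that $g$ \emph{covers} the corresponding ideals. The output is multilinear, so cofactors avoid $A_g$.

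Let $I\in\mathcal I$ have $t=|I\cap Q|\ge|Q|/2$. Descend a parse tree of its monomial, passing at each product to the factor with more variables from $Q$. Stop at the first gate $g$ whose monomial has at most $2t/3$ such variables. It has at least $t/3$ of them. Thus $g$ covers $I$, and both $Q\cap A_g$ and $Q\setminus A_g$ have at least $|Q|/6$ elements. Call a gate with the last property \emph{balanced}.

\emph{A balanced gate covers few ideals.} Join every two vertices of $Q$ by a lift of the grid path that corrects the coordinates in order. Each edge of $Q$ lies on $O_d(r^{d+1})$ of these paths, while $\Omega(r^{2d})$ paths run from $Q\cap A_g$ to $Q\setminus A_g$. Hence $\Omega_d(r^{d-1})$ edges join these two sets.

Let $x<y$ be such an edge. Suppose one covered ideal omitted $x$ and another contained $y$. Combining the monomial of $g$ from one with the cofactor from the other would give an ideal containing $y$ but not $x$, which is impossible. So one of $x,y$ is absent from the independent set \eqref{eq:bij} of every covered ideal in $\mathcal I$. As degrees are at most $D$, we obtain a set $T$ of $\Omega_d(r^{d-1})$ such absent vertices with pairwise distances at least $4$.

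Choose an independent set of $Q$ uniformly at random, and condition on it outside the closed neighbourhoods of the vertices of $T$. These neighbourhoods are then independent of one another. In each of them the centre is chosen with probability at least $2^{-D-1}$. Therefore $g$ covers at most a fraction $(1-2^{-D-1})^{|T|}$ of $\mathcal I$.

The balanced gates together cover at least half of $\mathcal I$. Their number is thus $\exp(\Omega_d(r^{d-1}))=\exp(\Omega_d(N^\theta))$.
\end{proof}

\section{Discussion and limitations}\label{sec:discussion}
\paragraph{What is new and what is borrowed.}
The exponent $\theta$ is Bal's, and separator recursion, grid wiring and the rectangle method are established tools. The upper bound rests on three further points: the dimension-free entropy bound inside a ceiling, the geometric rounding that supplies few ceilings, and a weighted separator with constant $O(k^{-1/2})$. Using half of the coordinates as fibres makes the exponent in Lemma~\ref{lem:entropy} match the exponent in Lemma~\ref{lem:oblique}.

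\paragraph{Limitations and open questions.}
We have not optimised constants. The proof gives $C$ of the order of $10^7$, so in small dimensions the gain over \cite{Bal} is in memory, and no new coefficients are computed here. We do not know whether the factor $d^{-1/2}$ is best possible, or how far the condition $N\ge(d+1)^{13(d+1)}$ can be relaxed.

Theorem~\ref{thm:lower} concerns algorithms that accept a floor and a ceiling, or a weight for each cell. It gives no lower bound for the bare sequence $p_d(N)$. Part (a) also leaves room for a saving of $N^{o(1)}$ in the exponent, which by part (b) would require cancellation if cell weights are allowed. Whether $p_d(N)$ can be computed in time $\exp(o(N^\theta))$ for some fixed $d\ge3$ remains open. Under \#SH, a smaller power of $N$ could come only from a method that fails for general floors and ceilings.

\begin{thebibliography}{99}\small
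\bibitem{ABMM} A.~O.~L. Atkin, P. Bratley, I.~G. Macdonald and J.~K.~S. McKay, Some computations for $m$-dimensional partitions, \emph{Proc. Cambridge Philos. Soc.} 63 (1967).
\bibitem{Bal} H.~S. Bal, Recursive word conditioning for higher-dimensional partitions: exact enumeration and complexity, arXiv:2611.34737 (2026).
\bibitem{BGP} S. Balakrishnan, S. Govindarajan and N.~S. Prabhakar, On the asymptotics of higher-dimensional partitions, \emph{J. Phys. A} 45 (2012).
\bibitem{dB} M. de Berg, H.~L. Bodlaender, S. Kisfaludi-Bak, D. Marx and T.~C. van der Zanden, A framework for Exponential-Time-Hypothesis-tight algorithms and lower bounds in geometric intersection graphs, \emph{SIAM J. Comput.} 49 (2020); arXiv:1803.10633.
\bibitem{BPA} D.~P. Bhatia, M.~A. Prasad and D. Arora, Asymptotic results for the number of multidimensional partitions of an integer and directed compact lattice animals, \emph{J. Phys. A} 30 (1997).
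\bibitem{BCMS} S. Bova, F. Capelli, S. Mengel and F. Slivovsky, A strongly exponential separation of DNNFs from CNF formulas, preprint (2014).
\bibitem{Claude} Claude (Anthropic), A $2^{o(n)}$ time algorithm for 3-SAT, preprint (October 2026).
\bibitem{Csorba} P. Csorba, Subdivision yields Alexander duality on independence complexes, \emph{Electron. J. Combin.} 16 (2009).
\bibitem{HQ} S. Har-Peled and K. Quanrud, Approximation algorithms for polynomial-expansion and low-density graphs, \emph{SIAM J. Comput.} 46 (2017).
\bibitem{Harper} L.~H. Harper, Optimal numberings and isoperimetric problems on graphs, \emph{J. Combin. Theory} 1 (1966).
\bibitem{KW} D.~J. Kleitman and K.~J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982).
\bibitem{Knuth} D.~E. Knuth, A note on solid partitions, \emph{Math. Comp.} 24 (1970).
\bibitem{LT} R.~J. Lipton and R.~E. Tarjan, Applications of a planar separator theorem, \emph{SIAM J. Comput.} 9 (1980).
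\bibitem{MTTV} G.~L. Miller, S.-H. Teng, W. Thurston and S.~A. Vavasis, Geometric separators for finite-element meshes, \emph{SIAM J. Sci. Comput.} 19 (1998).
\bibitem{MIT} MIT Hardness Group, J. Brunner, E.~D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li and J. Lynch, ETH is dead, long live SH, arXiv:2611.02650 (2026).
\bibitem{MR} V. Mustonen and R. Rajesh, Numerical estimation of the asymptotic behaviour of solid partitions of an integer, \emph{J. Phys. A} 36 (2003).
\bibitem{Oga} K. Oganesyan, Bounds for the number of multidimensional partitions, \emph{European J. Combin.} (2024).
\bibitem{OpenAI} OpenAI, The Exponential Time Hypothesis is false, preprint (October 2026).
\bibitem{RY} R. Raz and A. Yehudayoff, Multilinear formulas, maximal-partition discrepancy and mixed-sources extractors, \emph{J. Comput. System Sci.} 77 (2011).
\bibitem{RS} B.~H. Roune and E. S\'aenz-de-Cabez\'on, Complexity and algorithms for Euler characteristic of simplicial complexes, \emph{J. Symbolic Comput.} 50 (2013).
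\bibitem{SH} R.~E. Stearns and H.~B. Hunt III, Power indices and easier hard problems, \emph{Math. Systems Theory} 23 (1990).
\bibitem{Yel} D. Yeliussizov, Bounds on the number of higher-dimensional partitions, arXiv:2302.04799 (2023).
\bibitem{Zba} S. Zbarsky, Asymptotically faster algorithm for counting self-avoiding walks and self-avoiding polygons, arXiv:1903.04054 (2019).
\end{thebibliography}
\end{document}
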